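\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\SLP}{S^{\mathrm{LP}}}
\newcommand{\SIP}{S^{\mathrm{IP}}}

\begin{document}
\title{An Exact Characterization of Equilibrium Existence\\ for Capacity Sharing in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a market in which agents form coalitions, share one unit of capacity along a route, and pay the prices of its edges. Amin, Jaillet, Pulyassary and Wu proved that an equilibrium exists if the network is series-parallel and all agents have the same disutility of sharing. We determine exactly when existence is guaranteed. On a network with maximum flow $K\ge2$, an equilibrium exists for every population if and only if the minimum cost flows can be built by adding one route at a time, and the disutilities agree at the time costs of these routes. Recognizing such networks is NP-complete. Given the routes, an equilibrium with Vickrey--Clarke--Groves payments can be computed in strongly polynomial time. On an arbitrary network with identical disutilities, a subsidy of $\lceil\log_2K\rceil$ times the optimal welfare stabilizes the market, and this factor is optimal up to an additive $2$. With arbitrary disutilities and bounded coalition size, the worst-case factor is $(1+o(1))\log_2K$. Finally, we show that the multi-period market can fail to have an equilibrium on a series-parallel network with four edges.
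\end{abstract}

\section{Introduction}\label{sec:intro}
A toll on a congested road does two things. It moves travelers to other routes, and it encourages them to share vehicles. Amin, Jaillet, Pulyassary and Wu \cite{AJPW} model both effects in one market. Agents with different values of time form coalitions, each coalition takes one unit of capacity on a route, and each edge has a single price. Because trips are indivisible, prices that clear this market need not exist.

The main theorem of \cite{AJPW} guarantees an equilibrium when the network is series-parallel and the disutility of sharing is the same for all agents. Two examples there show that neither hypothesis can simply be deleted. This does not tell an operator whether a given network can be priced, and a network as simple as a directed grid is outside the scope of the theorem.

The goal of this paper is to replace these sufficient conditions by necessary and sufficient ones. We call a network \emph{nested} if it has a maximum flow whose routes can be ordered so that, for every $k$, the first $k$ routes form a minimum cost flow of value $k$. Series-parallel networks are nested, and every topology is compatible with nestedness for suitable capacities and time costs. Theorem~\ref{thm:main} shows that an equilibrium is guaranteed exactly when the network is nested and the disutilities agree at the time costs of these routes. The only exception is a network that carries a single trip, where an equilibrium always exists. Table~\ref{tab:summary} summarizes the result.

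\begin{table}[ht]
\centering
\begin{tabular}{|>{\centering\arraybackslash}m{3.2cm}|>{\centering\arraybackslash}m{5.2cm}|>{\centering\arraybackslash}m{5.2cm}|}
\hline
& \textbf{Nested network} & \textbf{Non-nested network}\\ \hline
\textbf{Disutilities agree} & Exists for every population (Lemma~\ref{lem:seats}) & Fails for some population (Lemma~\ref{lem:network})\\ \hline
\textbf{Disutilities differ} & Fails for some population (Lemma~\ref{lem:types}) & Fails for some population (Lemma~\ref{lem:network})\\ \hline
\end{tabular}
\caption{Existence of equilibrium with edge prices when the maximum flow is at least $2$.}
\label{tab:summary}
\end{table}

Our proof of existence keeps the separation between routing and coalition formation introduced in \cite{AJPW}, with a different argument for each part. For routing, we construct edge prices on an arbitrary network from the dual solutions of minimum cost flow problems. For coalition formation, we match agents to seats in a bipartite graph. The converse is proved by constructing, from any violation of either condition, a population that has no equilibrium.

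The existence proof gives a strongly polynomial algorithm once the routes are known (Theorem~\ref{thm:compute}), and they are easy to find in series-parallel networks. In comparison, the procedure of \cite{AJPW} combines a pseudo-polynomial auction with an ellipsoid method whose running time depends on the number of routes. In general, deciding nestedness is NP-complete (Theorem~\ref{thm:hard}), so no polynomial-time test can replace our condition unless $\mathrm{P}=\mathrm{NP}$. The equivalence with the Vickrey--Clarke--Groves (VCG) mechanism holds throughout the larger domain (Theorem~\ref{thm:vcg}).

Section~\ref{sec:ext} considers two extensions. We first show that the multi-period version of the existence theorem, asserted in \cite[Section~4.1]{AJPW}, is false. We then drop both conditions in the static model and find the asymptotic worst case of the subsidy needed to stabilize the market (Theorem~\ref{thm:subsidy}).

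\medskip
\noindent\textbf{Literature review.}
The equilibrium concept comes from the carpooling model of Ostrovsky and Schwarz \cite{OS}. To our knowledge, \cite{AJPW} contains the strongest existence theorem for it with anonymous edge prices. Outside its two conditions, that paper turns to route prices or to separate markets for different populations. Lov\'en et al.\ \cite{Loven} study a strategic operator in the same market under the same two conditions. When flow is divisible the existence problem we study does not arise. See \cite{CDR} for tolls with heterogeneous values of time and \cite{CC} for recent work on capacity auctions.

A second line of work concerns greedy flow algorithms. Bein, Brucker and Tamir \cite{BBT} showed that an acyclic two-terminal graph is series-parallel exactly when the greedy algorithm solves the minimum cost flow problem for all costs and capacities; see also Hoffman \cite{Hoffman}. Nestedness asks for the same behavior, with suitable tie-breaking, for one given choice of costs and capacities. It is closely related to the existence of temporally repeated earliest arrival flows \cite{RSS}. The flow problem behind our prices is the one Ford and Fulkerson \cite{FF} used for maximum flows over time. Our hardness proof adapts the two-commodity construction of Even, Itai and Shamir \cite{EIS}.

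A third line concerns markets with indivisible goods. Theorem~\ref{thm:main} is a maximal domain result in the spirit of Gul and Stacchetti \cite{GS}. Their theorem does not apply here, because our counterexamples must be built on a prescribed network from prescribed disutilities. We use the standard idea of placing the supply in a gap of aggregate demand (see \cite{BK}), as well as the theory of assignment games \cite{SS,Demange,Leonard}. The subsidy in Section~\ref{sec:general} is an analogue of the cost of stability \cite{Bachrach}, and one rounding step there is a special case of rounding for fractionally subadditive valuations \cite{Feige}.

\section{The static model}\label{sec:model}
We use the model of \cite{AJPW}. A \emph{network} is a directed graph with source $s$, sink $t$ and edge set $E$. Edge $e$ has a positive integer capacity $q_e$ and a time cost $d_e>0$. A \emph{route} $r\in R$ is a simple $s$--$t$ path, and $d_r=\sum_{e\in r}d_e$. We write $K\ge1$ for the value of a maximum flow.

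Let $M$ be a finite set of agents, and let $B$ be the set of \emph{coalitions}, the nonempty subsets of $M$ with at most $A$ members. A \emph{trip} is a pair $(b,r)\in B\times R$. Agent $m$ has parameters $\alpha_m,\beta_m\ge0$ and a \emph{type} $\theta_m$. A type $\theta=(\Delta\alpha,\Delta\beta)$ is a pair of functions on $\{1,\dots,A\}$ that vanish at $1$ and have nonnegative, nondecreasing increments. Its disutility of sharing, in a coalition of size $n$ on a route of time cost $d$, is
\[
\Delta_\theta(n,d)=\Delta\alpha(n)+\Delta\beta(n)\,d .
\]
The values of an agent and of a coalition are
\[
v_m(n,d)=\alpha_m-\beta_md-\Delta_{\theta_m}(n,d),\qquad V(b,d)=\sum_{m\in b}v_m(|b|,d),\qquad V(\emptyset,d)=0 .
\]
Thus $v_m$ is nonincreasing in both arguments and affine in $d$. A \emph{population with types in $\Theta$} is any finite set of agents with $\theta_m\in\Theta$ and arbitrary $\alpha_m,\beta_m\ge0$.

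The fractional welfare problem is
\begin{equation}\tag{LP}\label{LP}
\begin{aligned}
\max_{x\ge0}\quad&S(x)=\sum_{b,r}V(b,d_r)\,x_r(b)\\
\text{s.t.}\quad&\sum_{r}\sum_{b\ni m}x_r(b)\le1\quad\forall m\in M,\qquad \sum_b\sum_{r\ni e}x_r(b)\le q_e\quad\forall e\in E .
\end{aligned}
\end{equation}
An \emph{allocation} is an integer feasible solution. We denote the optimal value of \eqref{LP} by $\SLP$ and the largest value of an allocation by $\SIP$.

An \emph{outcome} $(x,p,\tau)$ consists of an allocation, payments $(p_m)_{m\in M}$ and edge prices $\tau\ge0$. The utility $u_m$ is the value agent $m$ obtains from her trip (zero if she has none) minus $p_m$. We write $u(b)=\sum_{m\in b}u_m$, $\tau(r)=\sum_{e\in r}\tau_e$ and $q\cdot\tau=\sum_eq_e\tau_e$.

\begin{definition}
An outcome is a \emph{market equilibrium} if it satisfies:
\begin{enumerate}
\item \emph{Individual rationality:} $u\ge0$.
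\item \emph{Stability:} $u(b)\ge V(b,d_r)-\tau(r)$ for every trip $(b,r)$.
\item \emph{Budget balance:} the members of an allocated trip $(b,r)$ pay $\tau(r)$ in total, and agents without a trip pay nothing.
\item \emph{Market clearing:} every edge used by fewer than $q_e$ trips has price zero.
\end{enumerate}
\end{definition}

The first two conditions are the constraints of the dual of \eqref{LP},
\begin{equation}\tag{D}\label{D}
\min_{u,\tau\ge0}\ u(M)+q\cdot\tau\qquad\text{s.t.}\quad u(b)+\tau(r)\ge V(b,d_r)\quad\forall (b,r)\in B\times R,
\end{equation}
and the last two are complementary slackness. This gives the following standard fact.

\begin{proposition}[{\cite[Proposition~1]{AJPW}}]\label{prop:LP}
An outcome is a market equilibrium if and only if $x$ is optimal for \eqref{LP} and $(u,\tau)$ is optimal for \eqref{D}. In particular, an equilibrium exists if and only if $\SLP=\SIP$.
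\end{proposition}

\section{Existence and properties of market equilibrium}\label{sec:main}
Section~\ref{sec:exist} characterizes existence, Section~\ref{sec:compute} treats computation, and Section~\ref{sec:vcg} treats the VCG mechanism.

\subsection{Necessary and sufficient conditions for equilibrium existence}\label{sec:exist}
A list of routes, with repetitions allowed, is \emph{feasible} if each edge $e$ lies on at most $q_e$ of them. For $0\le k\le K$, let $c(k)$ be the least total time cost of a feasible list of $k$ routes, and put
\[
\delta_k=c(k)-c(k-1),\qquad k=1,\dots,K.
\]
By minimum cost flow theory \cite{AMO}, the linear interpolation of $c$ is convex and equals the least cost of a fractional flow of the given value. Hence $0<\delta_1\le\dots\le\delta_K$, and $\delta_1$ is the time cost of a shortest route.

\begin{definition}
A feasible list $(r_1,\dots,r_k)$ is \emph{nested} if $d_{r_l}=\delta_l$ for all $l\le k$, that is, if each of its prefixes is a minimum cost flow. The network is \emph{nested} if it has a nested list of $K$ routes.
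\end{definition}

\begin{theorem}\label{thm:main}
Fix a network with $K\ge2$, a maximum coalition size $A$, and a nonempty set $\Theta$ of types. A market equilibrium exists for every population with types in $\Theta$ if and only if
\begin{itemize}
\item[(i)] the network is nested, and
\item[(ii)] $\Delta_\theta(n,\delta_k)=\Delta_{\theta'}(n,\delta_k)$ for all $\theta,\theta'\in\Theta$, $n\le A$ and $k\le K$.
\end{itemize}
If $K=1$, a market equilibrium exists for every population.
\end{theorem}

If $\delta_1<\delta_K$, condition (ii) says that $\Theta$ has one element. If $\delta_1=\delta_K$, it also allows types that trade $\Delta\alpha$ against $\Delta\beta$. The next two examples show that Theorem~\ref{thm:main} strictly extends \cite[Theorem~1]{AJPW}.

\begin{example}\label{ex:sp}
Series-parallel networks are nested, as follows from \cite{BBT} or by induction. A single edge is nested. In a parallel composition, $c(k)=\min_{k_1+k_2=k}(c^1(k_1)+c^2(k_2))$, and we merge the two nested lists by time cost. In a series composition, $c=c^1+c^2$, and we concatenate the $k$th routes of the two lists.\hfill$\square$
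\end{example}

\begin{example}\label{ex:wheat}
A network in which all routes have the same time cost is nested. This includes a directed grid with arbitrary capacities, one time cost for horizontal edges and another for vertical edges.

Next consider the Wheatstone network, with outer routes $e_1e_2$ and $e_3e_4$ and bridge route $e_1e_5e_4$. If all capacities are $1$, the only maximum flow consists of the outer routes. The network is then nested if and only if an outer route is a shortest route. This fails for the time costs $(1,2,2,1,0.2)$ of \cite[Example~1]{AJPW}. With the same time costs and capacities $(2,1,1,2,1)$, the list $(e_1e_5e_4,\,e_1e_2,\,e_3e_4)$ is nested.\hfill$\square$
\end{example}

The series-parallel condition is what remains if one may look only at the graph.

\begin{corollary}\label{cor:graph}
Fix a type, and an acyclic graph in which every edge lies on a route. An equilibrium exists for all capacities, all time costs and all populations of that type if and only if the graph is series-parallel.
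\end{corollary}

We now outline the three steps in the proof of Theorem~\ref{thm:main}. The complete proofs are in Appendix~\ref{app:exist}.

\medskip
\noindent\underline{Step 1.} At given utilities, the most that any coalition would pay for a route is a convex nonincreasing function of its time cost. On any network, such a function can be covered by edge prices at a known total cost.

\begin{lemma}\label{lem:prices}
For every network and every convex nonincreasing $\psi:[0,\infty)\to[0,\infty)$, there are prices $\tau\ge0$ such that
\[
\tau(r)\ge\psi(d_r)\quad\forall r\in R,\qquad q\cdot\tau=\sum_{k=1}^K\psi(\delta_k).
\]
In particular, $\sum_{b,r}\psi(d_r)x_r(b)\le\sum_k\psi(\delta_k)$ for every $x$ feasible in \eqref{LP}.
\end{lemma}

\noindent\underline{Step 2.} Suppose that (i) and (ii) hold, and write $\Delta(n,\delta_k)$ for the common disutility. Give the $k$th route of a nested list the \emph{seats} $(k,1),\dots,(k,A)$, with costs
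\[
\kappa_k(1)=0,\qquad \kappa_k(n)=n\Delta(n,\delta_k)-(n-1)\Delta(n-1,\delta_k)\quad(n\ge2).
\]
Join agent $m$ to seat $(k,n)$ with weight $\alpha_m-\beta_m\delta_k-\kappa_k(n)$. For $M'\subseteq M$, let $W(M')$ be the maximum weight of a matching of agents in $M'$ to seats.

\begin{lemma}\label{lem:seats}
Under (i) and (ii), for any $K\ge1$, we have $\SLP=\SIP=W(M)$. The agent variables of any optimal dual solution of the matching problem are the utilities of a market equilibrium.
\end{lemma}

\noindent\underline{Step 3.} The last two lemmas prove necessity.

\begin{lemma}\label{lem:network}
If the network is not nested, then for every type $\theta$ there is a population of at most $AK$ agents, all of type $\theta$, with $\SLP>\SIP$.
\end{lemma}

The proof averages a longest nested list with a minimum cost flow that has one more route. We choose agents for whom this average is optimal and serves one group with weight $1/2$, while no optimal allocation serves that group at all. Raising the group's values slightly then creates a gap.

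\begin{lemma}\label{lem:types}
If the network is nested, $K\ge2$, and two types violate (ii), then some population with these two types has $\SLP>\SIP$.
\end{lemma}

Here we make a route indifferent between a large coalition of one type and a smaller coalition of the other. Demand for agents of the first type then moves in steps of at least two, and we choose their number between two steps.

\subsection{Computing market equilibrium}\label{sec:compute}
We represent a nested list by \emph{batches}, each consisting of a route and its multiplicity. The proofs for this subsection and the next are in Appendix~\ref{app:compute}.

\begin{theorem}\label{thm:compute}
Under (i) and (ii), given a nested list of $K$ routes, a market equilibrium can be computed in strongly polynomial time. Such a list can be found in strongly polynomial time if the network is series-parallel. If no two routes have the same time cost, one can decide nestedness and find the list in strongly polynomial time.
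\end{theorem}

The algorithm solves $|M|+1$ bipartite matching problems, one minimum cut problem, and at most one minimum cost flow problem per batch. When time costs have ties, finding the list is hard.

\begin{theorem}\label{thm:hard}
Deciding whether an acyclic network with unit capacities is nested is NP-complete. On such networks, deciding whether a given market has an equilibrium is NP-hard, even for $A=1$.
\end{theorem}

\subsection{Equivalence to the VCG mechanism}\label{sec:vcg}
In the VCG mechanism, agents report $(\alpha_m,\beta_m)$, an optimal allocation is selected, and each agent pays the welfare she displaces. Truthful reporting is a dominant strategy. By Lemma~\ref{lem:seats}, the resulting utilities are $u_m^\dagger=W(M)-W(M\setminus\{m\})$. The following result extends \cite[Theorem~2]{AJPW} to the whole domain described by (i) and (ii).

\begin{theorem}\label{thm:vcg}
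Under (i) and (ii), there are prices $\tau^\dagger$ that together with the VCG allocation and payments form a market equilibrium. Every equilibrium satisfies $u\le u^\dagger$ and $q\cdot\tau\ge q\cdot\tau^\dagger$.
\end{theorem}

\section{Extensions of the static model}\label{sec:ext}
\subsection{Extension I: Capacity sharing over time}\label{sec:time}
In the multi-period model of \cite[Section~4.1]{AJPW}, a trip also has a departure time in $\{1,\dots,T\}$. At most $q_e$ trips may enter edge $e$ in each period, prices depend on the edge and the period, and an agent incurs a cost for arriving after her deadline. Proposition~\ref{prop:LP} remains valid. It is asserted there that series-parallel networks and identical disutilities still guarantee an equilibrium. The following example shows that they do not.

\begin{example}\label{ex:time}
Two parallel edges $e_1,e_2$ lead from $s$ to a node $w$, and two parallel edges $e_3,e_4$ lead from $w$ to $t$. The time costs are $(1,3,1,2)$ and the capacities are $(2,1,1,2)$. Let $A=1$ and $T=6$, and let lateness cost $100$ per period. There are three kinds of agents:
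\[
\begin{array}{c|cccc|c}
&\text{number}&\alpha&\beta&\text{deadline}&u\\ \hline
P&2&4&0&5&1\\
Q&2&10&2&6&1\\
Z&4&18&6&6&0
\end{array}
\]
Index trips by the time $y$ at which they pass $w$. Edge $e_1$ requires $y\ge2$, and $e_2$ requires $y\ge4$. Charge $3$ on each of $e_1$ and $e_3$ for $y=2,3,4$, charge $6$ on $e_3$ for $y=5$, and charge nothing otherwise. With the utilities $u$ in the table, this is a feasible dual solution of value $37$. Its tight trips are:
\begin{itemize}
\item $Z$ on $e_1e_3$ for $y=2,3,4,5$;
\item $Q$ on $e_1e_4$ for $y=2,3,4$;
\item $P$ on $e_1e_4$ for $y=2,3$, and on $e_2e_3$ for $y=4$.
\end{itemize}
A feasible solution has value $37$ exactly when it uses only tight trips, fills all priced capacity, and serves all four agents of kinds $P$ and $Q$.

In an allocation with these properties, each of $y=2,3$ serves one $Z$ and one agent of kind $P$ or $Q$, and $y=5$ serves one $Z$. At $y=4$, the agents served are either $\{Z,Q\}$ or $\{P,Q,Q\}$. So three or five agents of kinds $P$ and $Q$ are served, and no such allocation exists. A fractional solution does exist. Give weight $1/2$ to each pattern at $y=4$, and fill the two places on $e_1e_4$ at $y=2,3$ with $3/2$ units of $P$ and $1/2$ unit of $Q$. This uses $7/2$ units of $Z$. Hence there is no equilibrium.\hfill$\square$
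\end{example}

The step that fails is \cite[Lemma~4]{AJPW}, which states that the temporally repeated greedy flow is optimal. In Example~\ref{ex:time} that flow offers four, three and one departures of time cost $2$, $3$ and $5$. These are worth at most $6$, $4$ and $0$ each, for a total of $36$. We leave open the characterization of existence in the multi-period model.

\subsection{Extension II: General networks and agent preferences}\label{sec:general}
We return to the static model and assume neither (i) nor (ii). An operator can still obtain an individually rational and stable outcome by absorbing a \emph{subsidy}
\[
q\cdot\tau-\sum_mp_m=u(M)+q\cdot\tau-S(x),
\]
which is the price of all capacity minus the payments received. By duality the least possible subsidy is $\SLP-\SIP$, and it vanishes exactly when an equilibrium exists.

\begin{theorem}\label{thm:subsidy}
Let $L=\lceil\log_2K\rceil$ and $\gamma=\mathrm{e}/(\mathrm{e}-1)$.
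\begin{itemize}
\item[(a)] On every network, if all agents have the same type, then $\SLP-\SIP\le L\,\SIP$.
\item[(b)] On every network and for every population,
\[
\SLP-\SIP\le\min\bigl\{\gamma L,\ L+\gamma\lceil\log_2(AL+1)\rceil\bigr\}\,\SIP .
\]
\item[(c)] For every $K\ge1$ and $\varepsilon>0$, there is a market with $A=1$, on an acyclic unit-capacity network with maximum flow $K$, such that $\SIP>0$ and
\[
\SLP-\SIP\ge\bigl(\log_2(K+1)-1-\varepsilon\bigr)\,\SIP .
\]
\end{itemize}
\end{theorem}

Part (c) holds for any $A$ if the agents are given a prohibitive common disutility. So for identical types the worst-case factor is determined up to an additive $2$. For arbitrary types and fixed $A$, it is $(1+o(1))\log_2K$. When $A$ is unrestricted, our bounds determine it only up to the factor $\gamma$. The proof is in Appendix~\ref{app:subsidy}.

\appendix
\section{Proofs of statements in Section~\ref{sec:exist}}\label{app:exist}

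\begin{proof}[Proof of Lemma~\ref{lem:prices}]
For $\lambda>0$, the maximum of $\sum_r(\lambda-d_r)f_r$ over fractional route flows $f\ge0$ that respect the capacities is
\[
\max_{0\le k\le K}\bigl(\lambda k-c(k)\bigr)=\sum_{k=1}^K(\lambda-\delta_k)_+ .
\]
By duality there is $\tau^\lambda\ge0$ with $q\cdot\tau^\lambda=\sum_k(\lambda-\delta_k)_+$ and $\tau^\lambda(r)\ge(\lambda-d_r)_+$ for all $r$. Let $\tau^\infty$ be the indicator vector of a minimum cut, so that $q\cdot\tau^\infty=K$ and $\tau^\infty(r)\ge1$.

Let $\lambda_1<\dots<\lambda_h$ be the distinct values among the $\delta_k$. Define $\hat\psi$ on $[\lambda_1,\infty)$ by interpolating $\psi$ linearly between consecutive $\lambda_i$ and keeping it constant from $\lambda_h$ on. Since $\psi$ is convex and nonincreasing, so is $\hat\psi$, and $\hat\psi\ge\psi$. Therefore
\[
\hat\psi(d)=\psi(\lambda_h)+\sum_{i=2}^hw_i(\lambda_i-d)_+,
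\]
where $w_i\ge0$ is the increase in slope at $\lambda_i$. Set
\begin{equation}\label{eq:tau}
\tau=\psi(\lambda_h)\,\tau^\infty+\sum_{i=2}^hw_i\,\tau^{\lambda_i}.
\end{equation}
Every route has $d_r\ge\lambda_1$, so $\tau(r)\ge\hat\psi(d_r)\ge\psi(d_r)$. Also $q\cdot\tau=\sum_k\hat\psi(\delta_k)=\sum_k\psi(\delta_k)$. The last assertion follows from $\sum_{b,r}\tau(r)x_r(b)\le q\cdot\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seats}]
For $n\ge2$,
\[
\kappa_k(n)=\Delta(n,\delta_k)+(n-1)\bigl(\Delta(n,\delta_k)-\Delta(n-1,\delta_k)\bigr),
\]
so $\kappa_k$ is nonnegative and nondecreasing. For every coalition $b$,
\begin{equation}\label{eq:seat}
V(b,\delta_k)=\sum_{m\in b}(\alpha_m-\beta_m\delta_k)-\sum_{n=1}^{|b|}\kappa_k(n).
\end{equation}
Take a maximum weight matching, and send the agents on the seats $(k,\cdot)$ together along the $k$th route of the nested list. By \eqref{eq:seat} and the monotonicity of $\kappa_k$, this allocation has value at least $W(M)$.

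Let $(u,\pi)\ge0$ be an optimal dual solution of the matching problem. Thus
\[
u_m+\pi_{k,n}\ge\alpha_m-\beta_m\delta_k-\kappa_k(n),\qquad u(M)+\sum_{k,n}\pi_{k,n}=W(M).
\]
The function
\begin{equation}\label{eq:psiu}
\psi_u(d)=\max_{b\in B\cup\{\emptyset\}}\bigl(V(b,d)-u(b)\bigr)
\end{equation}
is nonnegative, convex and nonincreasing. Placing the members of $b$ on the seats $(k,1),\dots,(k,|b|)$ and using \eqref{eq:seat} gives $\psi_u(\delta_k)\le\sum_n\pi_{k,n}$. Let $\tau$ be given by Lemma~\ref{lem:prices} for $\psi_u$. Then $(u,\tau)$ is feasible in \eqref{D}, and
\[
W(M)\le\SIP\le\SLP\le u(M)+\sum_k\psi_u(\delta_k)\le W(M).
\]
Equality holds throughout, and Proposition~\ref{prop:LP} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Let $a\ge1$ be the largest size with $\Delta\alpha(a)=\Delta\beta(a)=0$. It suffices to find a population with a gap when coalitions have size at most $a$ and there is no disutility. Indeed, if $a<A$, multiply all $\alpha_m$ and $\beta_m$ by a positive constant so small that every $\alpha_m$ is less than $\Delta_\theta(a+1,\delta_1)$, which is positive. Every trip with more than $a$ members then has negative value, and the gap persists.

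\emph{Two lists.} Let $j$ be the least number for which there is no nested list of $j$ routes. Then $2\le j\le K$. Let $(r_1,\dots,r_{j-1})$ be a nested list. Consider the feasible lists of $j$ routes with total cost $c(j)$, each sorted by time cost. Choose one, $(r'_1,\dots,r'_j)$, for which the first index $i$ with $d_{r'_i}\ne\delta_i$ is as large as possible. The total cost forces $i<j$. The first $i$ routes cost at least $c(i)$, and the first $j-1$ cost at least $c(j-1)$. Hence
\begin{equation}\label{eq:range}
\delta_i<d_{r'_i}\le\dots\le d_{r'_j}\le\delta_j .
\end{equation}

\emph{The population.} Let
\[
\psi(d)=(\delta_j-d)_++\sum_{l=1}^i(\delta_l-d)_+ .
\]
For $l\le i$, the function $\psi$ has a kink at $\delta_l$, so we can choose an affine $g_l\le\psi$ that equals $\psi$ only at $\delta_l$. For $i<l\le j$, let $g_l(d)=\delta_j-d$. This is at most $\psi$, with equality exactly on $[\delta_i,\delta_j]$. Every $g_l$ has negative slope and $g_l(0)>0$.

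Take groups $M_1,\dots,M_j$ of $a$ agents each. Put $u_m=0$ on $M_i$ and $u_m=1$ on the other groups. Give $m\in M_l$ the value $\alpha_m-\beta_md=u_m+g_l(d)$. By Lemma~\ref{lem:prices}, every feasible $x$ satisfies
\begin{equation}\label{eq:W0}
S(x)\le a(j-1)+a\sum_{b,r}\psi(d_r)x_r(b)\le a(j-1)+a\sum_{k=1}^{K}\psi(\delta_k)=:S_0 .
\end{equation}
Note that $\psi(\delta_k)=0$ for $k\ge j$.

\emph{A fractional solution of value $S_0$ serves $M_i$ with weight $1/2$.} Give weight $1/2$ to each entry of the two lists, which respects the capacities. For $l<i$, assign $r_l$ and $r'_l$ to the coalition $M_l$. Assign $r_i$ to $M_i$. There remain $2(j-i)$ entries, all with time cost in $[\delta_i,\delta_j]$ by \eqref{eq:range}. Assign two of them to each of $M_{i+1},\dots,M_j$. Every group other than $M_i$ is fully served, and every group travels where its $g_l$ equals $\psi$. So the first inequality in \eqref{eq:W0} is tight.

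The sum of $\psi$ over the first list is $\sum_k\psi(\delta_k)$. The same holds for the second list, because $\psi$ is affine on $[\delta_i,\delta_j]$ and $\sum_{l=i}^jd_{r'_l}=\sum_{l=i}^j\delta_l$. So the second inequality is also tight.

\emph{No allocation of value $S_0$ serves a member of $M_i$.} Suppose that one does, and let $z_1\le\dots\le z_n$ be the time costs of its trips. Equality in \eqref{eq:W0} has four consequences:
\begin{enumerate}
\item all agents outside $M_i$ are served;
\item each served agent of $M_l$ travels where $g_l=\psi$, so $z_n\le\delta_j$;
\item each trip with time cost less than $\delta_j$ has $a$ members;
\item $\sum_{l=1}^n\psi(z_l)=\sum_{l=1}^j\psi(\delta_l)$.
\end{enumerate}
More than $a(j-1)$ agents travel, so $n\ge j$. For $l\le i$, more than $a(l-1)$ agents travel with time cost at most $\delta_l$, so $z_l\le\delta_l$. Since $z_1+\dots+z_l\ge c(l)$, it follows that $z_l=\delta_l$ for all $l\le i$.

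There are only $aj$ agents, so by the third consequence $\psi(z_l)=0$ for $l>j$. The fourth now reads
\[
\sum_{l=i+1}^j(\delta_j-z_l)=\sum_{l=i+1}^j(\delta_j-\delta_l).
\]
Thus the first $j$ routes have total cost $c(j)$ and agree with $\delta_1,\dots,\delta_i$ in their first $i$ time costs. This contradicts the choice of $j$ or of $i$.

\emph{Perturbation.} Increase $\alpha_m$ by $\eta>0$ for all $m\in M_i$. Then $\SLP\ge S_0+a\eta/2$. Allocations that serve no member of $M_i$ keep their values, which are at most $S_0$. The finitely many other allocations had values below $S_0$, and still do if $\eta$ is small. Hence $\SIP\le S_0<\SLP$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
\emph{Reduction to slots.} Call the entries of a nested list \emph{slots}, so that slot $k$ carries one trip at time cost $\delta_k$. Every allocation can be moved to the slots without loss. To see this, write $V(b,d)=V(b,0)-g(b)d$ with $g(b)\ge0$. Order the allocated coalitions so that $g(b_1)\ge\dots\ge g(b_n)$, put $g(b_{n+1})=0$, and let $z_l$ be the time cost of the route of $b_l$. Then
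\[
\sum_lg(b_l)z_l=\sum_l\bigl(g(b_l)-g(b_{l+1})\bigr)(z_1+\dots+z_l)\ge\sum_l\bigl(g(b_l)-g(b_{l+1})\bigr)c(l)=\sum_lg(b_l)\delta_l .
\]
It therefore suffices to find a fractional assignment to the slots that is better than every integer one.

\emph{An indifference point.} Let $\theta,\theta'$ violate (ii). Disutilities are affine in $d$, so $\Delta_\theta(\cdot,\lambda)\ne\Delta_{\theta'}(\cdot,\lambda)$ for some $\lambda\in\{\delta_1,\delta_K\}$. For $y\ge0$, define
\[
F_\theta(y)=\max_{1\le n\le A}n\bigl(y-\Delta_\theta(n,\lambda)\bigr).
\]
This function is piecewise linear and strictly increasing, with $F_\theta(0)=0$. The sequence $n\Delta_\theta(n,\lambda)$ has nonnegative, nondecreasing increments, as in the proof of Lemma~\ref{lem:seats}. Hence $n\Delta_\theta(n,\lambda)=\max_{y\ge0}(ny-F_\theta(y))$, and so $F_\theta\ne F_{\theta'}$.

The inverses of $F_\theta$ and $F_{\theta'}$ are distinct, continuous, piecewise linear, and zero at $0$. So they are affine with different slopes on some open interval of values $\nu>0$. For such $\nu$, the maxima defining $F_\theta(y)=F_{\theta'}(y')=\nu$ are attained at unique sizes $n\ne n'$. Exchanging the types if necessary, assume $n>n'$, so $n\ge2$. Choose $\nu$ in the interval so that $y$ differs from the finitely many seat costs $\kappa_k(\cdot)$ of type $\theta$.

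\emph{The population.} Agents of kind $P$ have type $\theta$, and agents of kind $Q$ have type $\theta'$. Their values for traveling alone are
\[
1+y+\beta(\lambda-d)\qquad\text{and}\qquad y'+\beta'(\lambda-d),
\]
respectively, with $\beta,\beta'\ge0$ chosen below. The \emph{net value} of a coalition is its value minus its number of $P$ agents. A \emph{best composition} for a slot maximizes the net value when both kinds are in unlimited supply.

Consider a slot of time cost $\lambda$. A coalition with $l_1$ agents $P$ and $l_2$ agents $Q$, of size $l=l_1+l_2$, has net value
\[
l_1\bigl(y-\Delta_\theta(l,\lambda)\bigr)+l_2\bigl(y'-\Delta_{\theta'}(l,\lambda)\bigr)\le\frac{l_1}{l}\nu+\frac{l_2}{l}\nu=\nu .
\]
Equality requires $l=n$ if $l_1>0$, and $l=n'$ if $l_2>0$. So there are exactly two best compositions: $n$ agents $P$, or $n'$ agents $Q$.

We choose $\beta,\beta'$ so that each slot with $\delta_k\ne\lambda$ has a unique best composition, consisting of $n_k\ge1$ agents $P$ and having positive net value.
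\begin{itemize}
\item If $\lambda=\delta_1$, take $\beta=0$, and take $\beta'$ so large that $Q$ has negative value on all longer slots. A best composition there contains no $Q$. Its size is unique and positive, because $y>0=\kappa_k(1)$ and $y$ is not a seat cost.
\item If $\lambda=\delta_K>\delta_1$, take $\beta'=0$, and take $\beta$ so large that $A$ agents $P$ are the unique best composition on all shorter slots.
\end{itemize}
Let $\mu\ge1$ be the number of slots of time cost $\lambda$, and let $N_0=\sum_{k:\delta_k\ne\lambda}n_k$. Take $N=N_0+n\mu-1$ agents $P$ and $n'$ agents $Q$. Since $K\ge2$, either $\mu\ge2$ or $N_0\ge1$. Hence $N\ge n$, and also $N\ge n_k$ for each $k$.

\emph{The gap.} Every fractional assignment has value at most $N$ plus the sum of the best net values of the slots. Equality holds exactly when all $P$ agents are fully served and all slots are fully used by best compositions. An integer assignment cannot achieve this, since it would serve a number of $P$ agents congruent to $N_0$ modulo $n$, whereas $N\equiv N_0-1$.

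A fractional assignment can. In one slot of time cost $\lambda$, give weight $1/n$ to the coalition of $Q$ agents. Spread all remaining weight, in every slot, uniformly over the coalitions of $P$ agents of the best size. This uses $N_0+n\mu-1=N$ units of $P$, so by symmetry each $P$ agent is served with weight one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $K\ge2$, combine Proposition~\ref{prop:LP} with Lemmas~\ref{lem:seats}--\ref{lem:types}. If $K=1$, every feasible $x$ has total weight at most one, so a best single trip or the empty allocation is optimal for \eqref{LP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Sufficiency follows from Example~\ref{ex:sp}. An acyclic two-terminal graph that is not series-parallel contains a subdivision of the Wheatstone network \cite{Duffin,VTL}. Join $s$ to its first node and its last node to $t$ by paths. By acyclicity, these paths meet the subdivision only at those nodes and are disjoint from each other. Give their edges capacity $2$ and all other edges capacity $1$. Give the five subdivided edges total time costs $(1,2,2,1,0.2)$, and make all edges outside the subdivision and the two paths very long. The unique shortest route uses the bridge, while the unique minimum cost flow of value $2$ does not. So the network is not nested, and Lemma~\ref{lem:network} applies.
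\end{proof}

\section{Proofs of statements in Sections~\ref{sec:compute} and~\ref{sec:vcg}}\label{app:compute}
We prove Theorem~\ref{thm:vcg} first, since the algorithm computes its equilibrium.

\begin{proof}[Proof of Theorem~\ref{thm:vcg}]
In a maximum weight bipartite matching problem, the marginal contributions of the vertices on one side are simultaneously part of an optimal dual solution \cite{Demange,Leonard}. So by Lemma~\ref{lem:seats} there is $\tau^\dagger$ such that $(u^\dagger,\tau^\dagger)$ is optimal for \eqref{D}. By Proposition~\ref{prop:LP}, it forms an equilibrium with any optimal allocation, and the payments are the VCG payments.

Let $(u,\tau)$ come from any equilibrium. Deleting $u_m$ leaves a feasible dual solution for the market without $m$. Hence $W(M\setminus\{m\})\le W(M)-u_m$, that is, $u_m\le u_m^\dagger$. Finally, $q\cdot\tau=W(M)-u(M)\ge W(M)-u^\dagger(M)=q\cdot\tau^\dagger$.
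\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
A coalition never loses by moving to an unused earlier route of the list. So the first $\min\{K,|M|\}$ routes suffice to compute $W(M)$ and each $W(M\setminus\{m\})$. These $|M|+1$ matching problems give an optimal allocation, the utilities $u^\dagger$, and the payments.

For each distinct time cost $\lambda_i$ in the list, evaluate $\psi_{u^\dagger}(\lambda_i)$ from \eqref{eq:psiu}. By (ii), the best coalition of each size is found by sorting the agents by $\alpha_m-\beta_m\lambda_i-u_m^\dagger$. These values determine the coefficients in \eqref{eq:tau}. To find $\tau^\lambda$, add an uncapacitated edge from $t$ to $s$ of cost $-\lambda$ and solve the minimum cost circulation problem. The optimal dual variables of the capacity constraints form $\tau^\lambda$. All these steps are strongly polynomial \cite{AMO,Tardos}.

For a series-parallel network, the recursion in Example~\ref{ex:sp} produces at most $|E|$ batches, because in each composition the number of batches is at most the sum of the numbers for the two parts.

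Suppose now that the routes have distinct time costs. In a nested list, $r_k$ is a shortest route in the capacity left by $r_1,\dots,r_{k-1}$, since otherwise $c(k)<c(k-1)+\delta_k$. So the only candidate is the list obtained by repeatedly saturating a shortest available route, and it has at most $|E|$ batches. Check that it has $K$ entries. For the first index $k$ of each batch, check that the first $k$ entries cost $c(k)$. These conditions are necessary. They are sufficient by induction over the batches: within a batch, convexity shows that $c$ is at least the cost of the list, and feasibility shows that it is at most that cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
With unit capacities, $K\le|E|$ and a nested list is a certificate that can be checked in polynomial time. For hardness, take a CNF formula with $n$ variables and $h\ge1$ nonempty clauses.

Create nodes $v_0,\dots,v_n$. Join $v_{i-1}$ to $v_i$ by two internally disjoint paths, one for each literal of variable $i$. The path of a literal contains one \emph{marked} edge for each clause in which the literal occurs. Marked edges share no endpoints with each other and avoid the nodes $v_i$. Add nodes $s,s',t',t$ and a node for each clause, together with the following edges:
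\begin{itemize}
\item from $s'$ to the tail of each marked edge, from its head to its clause node, and from each clause node to $t'$;
\item $(s,v_0)$, $(v_n,t)$, $(v_0,t')$ and $(s',v_n)$;
\item $h$ parallel edges $(s,s')$ and $h$ parallel edges $(t',t)$, which we call \emph{slow}.
\end{itemize}
All capacities are $1$. The graph is acyclic. Fix a topological numbering $\pi$, and give edge $(v,w)$ the time cost $\pi(w)-\pi(v)$, plus $1$ if it is slow. With $\Lambda=\pi(t)-\pi(s)$, the time cost of a route is $\Lambda$ plus its number of slow edges. Thus $\delta_1=\Lambda$ and $c(k)\ge k\Lambda+2(k-1)$. Also $K=h+1$: the source has $h+1$ outgoing edges, and we can use the routes $sv_0t't$ and $ss'v_nt$ together with $h-1$ routes through distinct clause nodes.

We claim that the formula is satisfiable if and only if some feasible list of $h+1$ routes contains a route of cost $\Lambda$. Given a satisfying assignment, send one route along the paths of the false literals. For each clause, send a route through its marked edge on the path of a true literal. Conversely, a route of cost $\Lambda$ avoids $s'$ and $t'$, so it follows one literal path for each variable. Declare these literals false. The other $h$ routes cannot use $(s,v_0)$ or $(v_n,t)$, so they reach $t'$ from the $h$ distinct clause nodes. Each has just crossed a marked edge of its clause, and the literal of that edge is true. This proves the claim.

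Such a list has time costs $\Lambda,\Lambda+2,\dots,\Lambda+2$, so it is nested by the lower bound on $c$. Conversely, every nested list starts with a route of cost $\Lambda$. Hence the network is nested if and only if the formula is satisfiable.

For the second statement, take $A=1$, $h$ agents with $(\alpha,\beta)=(1,0)$, and one agent with $(\alpha,\beta)=(\Lambda+1,1)$. If the formula is satisfiable, then $\SIP=\SLP=h+1$. Otherwise $\SIP\le h$ by the claim. However, the first $h$ agents can be served by a maximum flow scaled by $h/(h+1)$, which leaves room for the last agent with weight $1/(h+1)$ on a route of cost $\Lambda$. So $\SLP>h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:subsidy}}\label{app:subsidy}
\emph{Blocks.} Let $x$ be feasible in \eqref{LP}, with total weight $F\le K$. Removing an agent of negative value from a trip does not hurt the other members. So we may assume that every member of every trip in the support has nonnegative value. Arrange the weight of $x$ along $[0,F]$ in increasing order of time cost. The \emph{initial part} is the part in $[0,1]$. Its value is at most $\SIP$, since a single trip is an allocation. For each power of two $j=1,2,4,\dots$ with $j<F$, \emph{block $j$} is the part in $[j,2j]$. There are at most $L$ blocks.

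Fix block $j$, and let $\bar d$ be the largest time cost in the part $[0,j]$. That part is a fractional flow of value $j$, so $c(j)\le j\bar d$. For any pairwise disjoint $b_1,\dots,b_j\in B\cup\{\emptyset\}$, we have
\begin{equation}\label{eq:block}
\sum_{l=1}^jV(b_l,\bar d)\le\SIP .
\end{equation}
Indeed, assign them by a uniformly random bijection to the routes of a feasible list of $j$ routes with cost $c(j)$. Since $V$ is affine and nonincreasing in time cost, the expected value is $\sum_lV(b_l,c(j)/j)\ge\sum_lV(b_l,\bar d)$.

Every trip in the block has time cost at least $\bar d$. So evaluating the block at time cost $\bar d$ does not lower the value of any agent.

\medskip
\noindent\emph{Proof of (a).} The block is a fractional solution for a single edge with capacity $j$ and time cost $\bar d$. By Lemma~\ref{lem:seats}, that market has an integer optimal solution. By \eqref{eq:block}, the block has value at most $\SIP$. Summing over the blocks and the initial part gives $S(x)\le(1+L)\SIP$.

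\medskip
\noindent\emph{Proof of (b).} Let $y(b)$ be the weight of coalition $b$ in block $j$. Make $j$ independent draws, each giving $b$ with probability $y(b)/j$ and $\emptyset$ with the remaining probability. Keep each agent only in the first drawn coalition that contains her. An agent appears in a given draw with probability at most $1/j$, and shrinking a coalition does not lower her value. So her expected value at time cost $\bar d$ is at least
\[
\sum_{l=1}^j\Bigl(1-\frac1j\Bigr)^{l-1}\frac1j\sum_{b\ni m}y(b)\,v_m(|b|,\bar d)\ \ge\ \frac1\gamma\sum_{b\ni m}y(b)\,v_m(|b|,\bar d).
\]
By \eqref{eq:block}, each block has value at most $\gamma\SIP$. Thus, for every integer $H\ge1$, every feasible $x$ of total weight at most $H$ satisfies
\begin{equation}\label{eq:mass}
S(x)\le\bigl(1+\gamma\lceil\log_2H\rceil\bigr)\SIP .
\end{equation}
Taking $H=K$ proves the first bound.

For the second bound, in each block and for each size $n$, scale down the trips of size $n$ so that their total weight is rounded down to an integer $y_n$. Let $z_{mn}$ be the remaining weight of trips of size $n$ that contain $m$ in this block. Then
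\[
z\ge0,\qquad\sum_nz_{mn}\le1\quad\forall m,\qquad\sum_mz_{mn}=ny_n\quad\forall n,
\]
and the remaining trips have value at most $\sum_{m,n}z_{mn}v_m(n,\bar d)$. These constraints define an integral transportation polytope, so some integer point has at least this value. That point yields $y_n$ coalitions of each size $n$. They are pairwise disjoint, and there are at most $j$ of them. By \eqref{eq:block}, the remaining trips of each block have value at most $\SIP$.

The removed weight and the initial part together form a feasible solution of total weight at most $AL+1$. Applying \eqref{eq:mass} to it gives $S(x)\le\bigl(L+1+\gamma\lceil\log_2(AL+1)\rceil\bigr)\SIP$.

\medskip
\noindent\emph{Proof of (c).} Fix an integer $N\ge K$. The network has \emph{stages} $h=1,\dots,KN$, and stage $h$ belongs to \emph{phase} $\phi(h)=\lceil h/N\rceil$. Stage $h$ contains edges $e_{h,j}$ for $\phi(h)\le j\le K+1$. No two of these edges, in the same or different stages, share an endpoint. We say that we \emph{join} one edge to another when we add an edge from the head of the first to the tail of the second. Add the following edges:
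\begin{itemize}
\item Within each stage, join $e_{h,j}$ to $e_{h,j+1}$ for $\phi(h)\le j\le K$.
\item For each $j\le K$, add an edge from $s$ to the tail of $e_{1,j}$, and join $e_{h,j}$ to $e_{h+1,j}$ whenever both exist. These new edges have \emph{level} $j$.
\item Join $e_{h,K+1}$ to $e_{h+1,K+1}$ if $h$ is not the last stage of its phase. Otherwise add an edge from the head of $e_{h,K+1}$ to $t$.
\end{itemize}
All capacities are $1$, and the network is acyclic. For a constant $C>|E|$, edges of level $j$ have time cost $C^j$, and all other edges have time cost $1$. There are $K$ agents, with
\[
\alpha_m=\log_2(1+1/m),\qquad\beta_m=\alpha_m/C^{m+1}.
\]
Agent $m$ has negative value on every route that contains an edge of level greater than $m$.

We claim that if a route $r$ has no edge of level greater than $i$, then every feasible list containing $r$ has at most $i$ entries. Let $h$ be the first stage in which $r$ uses $e_{h,K+1}$. Then $r$ enters stage $h$ by an edge of some level $j\le i$, and it uses all of $e_{h,j},\dots,e_{h,K+1}$. The edges $e_{h,\phi(h)},\dots,e_{h,K+1}$, together with the $\phi(h)-1$ edges into $t$ from earlier phases, are $K+1$ edges that meet every route. The route $r$ uses $K+2-j$ of them, which leaves $j-1\le i-1$ for the other routes. This proves the claim.

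In an optimal allocation every served agent has nonnegative value. If $i$ is the smallest index of a served agent, the claim shows that at most $i$ agents are served. Hence
\[
0<\SIP\le\max_{i\ge1}\ \sum_{m=i}^{2i-1}\log_2(1+1/m)=1 .
\]

For the fractional solution, give agent $m$ one route for each of the $N$ stages $h$ of phase $m$, with weight $1/(N+1)$. This route follows $e_{1,m},\dots,e_{h,m}$, then $e_{h,m+1},\dots,e_{h,K+1}$, and then the edges $e_{\cdot,K+1}$ of the rest of phase $m$ to $t$. An edge $e_{h,j}$ with $\phi(h)<j\le K$ carries the $N$ routes of agent $j$ and one route of agent $\phi(h)$. Every other edge carries routes of at most one agent. So the solution is feasible.

Its total weight is $KN/(N+1)>K-1$, and $s$ has $K$ outgoing edges, so the maximum flow is $K$. Each route of agent $m$ has time cost at most $|E|C^m$. Therefore
\[
\SLP\ge\frac{N}{N+1}\Bigl(1-\frac{|E|}{C}\Bigr)\sum_{m=1}^K\alpha_m=\frac{N}{N+1}\Bigl(1-\frac{|E|}{C}\Bigr)\log_2(K+1).
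\]
Taking first $N$ and then $C$ large gives $\SLP/\SIP\ge\log_2(K+1)-\varepsilon$.\hfill$\square$

\end{document}
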